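\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, esint, enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\bA}{\mathbf A}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{The vortex-free region of a thin superconducting shell between $H_{c1}$ and $H_{c3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A thin superconducting shell in a magnetic field of intensity $h$ is expected to remain free of vortices near the curves where the normal component $H$ of the field vanishes. Contreras and Lamy found the width of this region, up to constants, in the mean field model obtained when $h$ is proportional to $\ln\kappa$ and the Ginzburg-Landau parameter $\kappa$ tends to infinity. We determine the region for the Ginzburg-Landau minimizers themselves, pointwise, with the sharp constant, and in the whole range $\ln\kappa\ll h\ll\kappa^3$. It is a strip of half-width
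$\left(\ln(\kappa^3/h)/(2h|\nabla H|)\right)^{1/3}$.
For $h\geq(\ln\kappa)^{5/2}$ our error is of the order of the distance between neighboring vortices, which is optimal. We also identify the vortex-free region near a degenerate zero of $H$ of any finite order. Where two branches of $\{H=0\}$ cross, there is a threshold: the vortices reach the crossing point exactly when the angle is at most $\arcsin(1/3)$.
\end{abstract}

\section{Introduction}\label{s_intro}

Let $\mM$ be a smooth, closed, oriented Riemannian surface and $\bA$ a smooth $1$-form on $\mM$. We study the minimizers in $H^1(\mM;\mathbb C)$ of
\begin{equation}\label{GL}
\mathcal G(\psi)=\int_\mM\Big(|(\nabla-ih\bA)\psi|^2+\frac{\kappa^2}{2}(1-|\psi|^2)^2\Big)\,d\mathcal H^2 .
\end{equation}
This energy was derived in \cite{CS} as the thin shell limit of the three-dimensional Ginzburg-Landau model. The parameter $h$ is the intensity of the applied field, and the function $H$ given by $d\bA=H\,d\mathcal H^2$ is its normalized normal component. Minimizers are smooth and satisfy $|\psi|\le1$. Since $H$ has zero mean, the set $\Sigma=\{H=0\}$ is never empty. Generically
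\begin{equation}\label{nondeg}
\nabla H\neq0\quad\text{on }\Sigma .
\end{equation}

Vortices first appear at a critical field $H_{c1}$ of order $\ln\kappa$ \cite{CS,C}. Under \eqref{nondeg} the lowest eigenvalue of the magnetic Laplacian is of order $h^{2/3}$ \cite{Mo}, so minimizers vanish identically beyond a field $H_{c3}$ of order $\kappa^3$; see also \cite{PK}. We ask which part of the shell is free of vortices between these two fields.

Contreras and Lamy \cite{CL} studied this question, for $\mM$ homeomorphic to a sphere, through the mean field reduction of Sandier and Serfaty \cite{SS1}. If $\kappa\to\infty$ and $(\ln\kappa)/h\to\beta>0$, the vorticity divided by $h$ converges weakly to $-\Delta V_\beta+H$, where $V_\beta$ solves the two-sided obstacle problem
\begin{equation}\label{obstacle}
\min\Big\{\int_\mM\big(|\nabla V|^2+2HV\big)\colon V\in H^1(\mM),\ |V|\le\beta/2\Big\}.
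\end{equation}
A similar problem had been obtained for thin films in \cite{ABG}. The limiting vorticity vanishes in $SC_\beta=\{|V_\beta|<\beta/2\}$. The main theorem of \cite{CL} states that, under \eqref{nondeg} and for small $\beta$,
\begin{equation}\label{CLbound}
\{\dist(\cdot,\Sigma)<C^{-1}\beta^{1/3}\}\subset SC_\beta\subset\{\dist(\cdot,\Sigma)<C\beta^{1/3}\}.
\end{equation}
This concerns an iterated limit, first $\kappa\to\infty$ and then $\beta\to0$, and so it applies only to fields of order $\ln\kappa$. Even there it does not exclude $o(h)$ vortices from $SC_\beta$.

Stronger fields vanishing along a curve have since been studied in planar domains. In our normalization, Attar \cite{A1,A2} obtained the leading order of the energy and the macroscopic vortex density in regimes with $h\lesssim\kappa^2$. Helffer and Kachmar \cite{HK1,HK2,HK3} extended the energy asymptotics up to $h\sim\kappa^3$, and showed that bulk superconductivity concentrates in $\{h|H|\lesssim\kappa^2\}$. For $h\ll\kappa^3$ that set is much wider than the vortex-free region, which these estimates do not resolve. To our knowledge, \eqref{CLbound} has remained the best description of the latter.

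To state our main result, assume \eqref{nondeg}, let $\nu=\nabla H/|\nabla H|$ on $\Sigma$, and define the strips
\[
S_\beta(t)=\big\{\exp_p\big(y\,w_\beta(p)\nu(p)\big)\colon p\in\Sigma,\ |y|\le t\big\},
\qquad w_\beta(p)=\Big(\frac{3\beta}{2|\nabla H(p)|}\Big)^{1/3}.
\]
A zero of $\psi$ is \emph{nondegenerate} if the differential of $\psi$ is invertible there. It then has degree $\pm1$, and we call it positive or negative accordingly. We write $\mN=\{|\psi|\le1/2\}$.

\begin{theorem}\label{main}
Assume \eqref{nondeg}. There exist $C,C_0$, depending only on $\mM$ and $H$, with the following property. Let $\kappa\ge2$ and $C_0\ln\kappa\le h\le\kappa^3/C_0$, and set
\[
\lambda=\ln\frac{\kappa}{h^{1/3}},\qquad \beta=\frac\lambda h,\qquad \sigma=\beta^{1/3}+\lambda^{-1/2}.
\]
Then every minimizer $\psi$ of \eqref{GL} satisfies:
\begin{enumerate}[(i)]
\item $|\psi|\ge1-h^{1/3}/\kappa$ everywhere in $S_\beta(1-C\sigma)$.
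\item Every point $q\notin S_\beta(1+C\sigma)$ lies within distance $C(h|H(q)|)^{-1/2}$ of $\mN$. If $h|H(q)|\le\kappa^2/C$, it lies within that distance of a zero of degree $\operatorname{sign}H(q)$.
\item The zeros in $S_\beta(2)$ are nondegenerate and have degree $\operatorname{sign}H$. Their mutual distances are at least $\beta^{1/3}\lambda^{-1/2}/C$.
\end{enumerate}
Moreover, the Hausdorff distance between $\mN$ and $\mM\setminus S_\beta(1)$ satisfies
\begin{equation}\label{hausdorff}
C^{-1}\beta^{1/3}\lambda^{-1/2}\le d_{\rm Haus}\big(\mN,\mM\setminus S_\beta(1)\big)\le C\beta^{1/3}\sigma .
\end{equation}
\end{theorem}

Up to the constant $C_0$, the range of $h$ is the whole interval between $H_{c1}$ and $H_{c3}$. The two sides of \eqref{hausdorff} have the same order as soon as $h\ge(\ln\kappa)^{5/2}$. Note that the right value of $\beta$ is not $(\ln\kappa)/h$: when $h$ is a power of $\kappa$ that value gives the wrong constant, and close to $H_{c3}$ it gives the wrong order of magnitude.

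The same barriers give the sharp form of \eqref{CLbound}. Its error term cannot be improved in general (Remark~\ref{rem_opt}).

\begin{theorem}\label{meanfield}
Assume \eqref{nondeg}. There exists $C$ such that, for all small $\beta>0$,
\[
S_\beta(1-C\beta^{1/3})\subset SC_\beta\subset S_\beta(1+C\beta^{1/3}).
\]
\end{theorem}

Next we drop \eqref{nondeg}. Suppose that $H$ vanishes at $p$ to finite order $k\ge1$. Let $H_k$ be its leading Taylor polynomial, a nonzero homogeneous polynomial of degree $k$ on $T_p\mM\simeq\R^2$. We look for $u$, belonging to $W^{2,q}_{\rm loc}(\R^2)$ for all $q<\infty$, such that
\begin{equation}\label{entire}
0\le u\le1,\qquad \Delta u\ge H_k\ \text{ in }\{u>0\},\qquad \Delta u\le H_k\ \text{ in }\{u<1\}.
\end{equation}

\begin{theorem}\label{degenerate}
Problem \eqref{entire} has a unique solution $u$. Put $\Lambda^+=\{u=0\}$ and $\Lambda^-=\{u=1\}$. Let $\kappa\to\infty$ with $\ln\kappa\ll h\ll\kappa^{k+2}$, and set
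\[
\lambda=\ln\big(\kappa h^{-1/(k+2)}\big),\qquad \ell=(\lambda/h)^{1/(k+2)}.
\]
Let $\psi$ minimize \eqref{GL}, and let $\Psi(X)=\psi(\exp_p(\ell X))$. In any compact set, the zeros of $\Psi$ are eventually nondegenerate. The sets $Z^\pm$ of positive and negative zeros of $\Psi$ satisfy
\[
Z^\pm\to\Lambda^\pm,\qquad \frac{2\pi}\lambda\sum_{a\in Z^\pm}\delta_a\rightharpoonup|H_k|\one_{\Lambda^\pm}\quad\text{locally as measures},
\]
and $|\Psi|\to1$ locally uniformly in $\{0<u<1\}$.
\end{theorem}

Here $Z^\pm\to\Lambda^\pm$ means that all accumulation points of the sets $Z^\pm$ lie in $\Lambda^\pm$, and that every point of $\Lambda^\pm$ is a limit of points of $Z^\pm$.

One might expect that a point where $H$ changes sign is always surrounded by a vortex-free disc of the natural size $\ell$. This is false, already for the simplest degeneracy.

\begin{prop}\label{saddle}
Let $p\in\Sigma$ be a nondegenerate saddle point of $H$, at which the two branches of $\Sigma$ cross at an angle $\alpha\in(0,\pi/2]$. In the setting of Theorem~\ref{degenerate} with $k=2$, the ratio $\dist(p,\mN)/\ell$ has a finite limit, which is zero if and only if $\sin\alpha\le1/3$. If $\sin\alpha<1/3$, then moreover $p\notin SC_\beta$ for all small $\beta$.
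\end{prop}

In particular the first inclusion in \eqref{CLbound} can fail without \eqref{nondeg}, whatever the exponent. The threshold is reminiscent of the persistence of corners in Hele-Shaw flow \cite{KLV}. Zeros of infinite order are not treated here.

The strip carries a negligible part of the energy, and our proofs use no energy asymptotics. They rest on a pointwise inequality. Multiplying a minimizer by a vortex-antivortex pair shows that the stream function $U$ of the supercurrent satisfies
\[
|U(x)-U(y)|\le\ln(1+\kappa|x-y|)+C .
\]
This plays the role of the constraint in \eqref{obstacle}. A single vortex already saturates the inequality, so vortices can only sit where the constraint is active, and the maximum principle then lets us compare $\psi$ directly with sub- and supersolutions of the obstacle problem.

Several ingredients come from earlier work. The energy of a product is computed as in Lassoued and Mironescu \cite{LM}. Vortex cores are described through the classification of entire minimizers \cite{Sh,Mi,Sa}. For point charges, confinement and separation by the maximum principle appear in \cite{RS}, following an argument of Lieb. Barriers for obstacle problems are used in Ginzburg-Landau theory in \cite{SS2,CJ}, and ours refine the piecewise cubic barriers of \cite{CL}.

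Section~\ref{s_stream} studies the stream function, and Section~\ref{s_comp} deduces the comparison principle. Neither uses any nondegeneracy of $H$. Theorems~\ref{main} and~\ref{meanfield} are proved in Section~\ref{s_strip}, and Theorem~\ref{degenerate} and Proposition~\ref{saddle} in Section~\ref{s_deg}. An elliptic estimate is postponed to the appendix.

\section{The stream function}\label{s_stream}

In this section we work in the plane, in units where vortex cores have size one. All constants are universal. We write $D_r(x)$ for open discs, and $D_r=D_r(0)$.

Let $1\le s\le R$. Let $A$ be a smooth vector field and $m$ a smooth function on $D_{50R}$ such that, with $B=\curl A$,
\begin{equation}\label{planar}
\tfrac12\le m\le2,\qquad|\nabla m|\le s^{-1},\qquad|B|\le s^{-2}.
\end{equation}
Let $\psi$ be smooth with $|\psi|\le1$, and assume that it minimizes
\[
E(\psi)=\int|\nabla_A\psi|^2+\frac m2(1-|\psi|^2)^2,\qquad\nabla_A=\nabla-iA,
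\]
with respect to perturbations compactly supported in $D_{50R}$. We denote by $Z$ its zero set and by $d_a$ the degree of a nondegenerate zero $a$. We set
\[
\rho=|\psi|,\qquad r_t(x)=\min\big(t,\dist(x,Z)\big),\qquad L(x)=\ln\max(1,|x|).
\]
Then $\Delta L(\cdot-a)=2\pi\omega_a$, where $\omega_a$ is the uniform probability measure on $\partial D_1(a)$.

\begin{prop}\label{structure}
There exist $s_0,C$ and $c_0\in(0,1/4)$ such that, if $s_0\le s\le R\le s^2$, then:
\begin{enumerate}[(a)]
\item the zeros in $D_{4R}$ are nondegenerate, with mutual distances at least $4c_0s$;
\item $1-\rho\le Cr_s^{-9/8}$ in $D_R$;
\item there is a continuous function $W$ on $D_R$ such that
\begin{gather}
\Delta W=B-2\pi\sum_{a\in Z}d_a\omega_a,\label{eqW}\\
|W(x)-W(y)|\le L(x-y)+C\qquad\text{for all }x,y\in D_R.\notag
\end{gather}
\end{enumerate}
\end{prop}

\subsection{Vortex cores}

We use the following theorem of Shafrir, Mironescu and Sandier \cite{Sh,Mi,Sa}. \emph{Suppose that $v\colon\R^2\to\mathbb C$ minimizes $\int|\nabla v|^2+\frac12(1-|v|^2)^2$ with respect to compactly supported perturbations. Then either $v$ is a constant of modulus one or, up to translation, conjugation and a constant phase, $v(x)=f(|x|)x/|x|$, where $f(0)=0<f'(0)$ and $f$ increases to $1$.}

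\begin{lemma}\label{cores}
For each $\eta\in(0,1/2)$ there is $T_\eta$ such that, if $s\ge T_\eta$, the following holds in $D_{9R}$, with $C$ independent of $\eta$.
\begin{enumerate}[(i)]
\item $|\nabla_A\psi|\le C$ and $\rho\ge r_1/C$.
\item Every zero is nondegenerate and has no other zero within distance $1/\eta$.
\item $\rho\ge1-\eta$ wherever $\dist(\cdot,Z)\ge T_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in D_{9R}$. After a change of gauge in $D_s(x)$, the field $A$ is the rotated gradient of the logarithmic potential of $B\one_{D_s(x)}$. Then $\dv A=0$ and $|A|\le1/s$. Interior estimates for the equation $-\nabla_A^2\psi=m(1-\rho^2)\psi$ bound $\psi$ in $C^{1,1/2}$ on unit discs contained in $D_{s/2}(x)$. This gives the first part of (i).

Consider now any sequence of such minimizers $\psi_n$ and points $x_n$, with $s_n\to\infty$. In this gauge, a subsequence of $\psi_n(x_n+\cdot)$ converges in $C^1_{\rm loc}(\R^2)$, while $A_n\to0$ and $m_n$ tends to a constant. Minimality passes to the limit. Up to a dilation, the limit is therefore a constant of modulus one or the vortex described above.

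If $\rho_n(x_n)\to0$, the limit is a vortex centered at the origin. By $C^1$ convergence, in any fixed disc centered at $x_n$ the map $\psi_n$ eventually has exactly one zero $a_n$. This zero is nondegenerate, and $\rho_n(x_n)\ge c|x_n-a_n|$. If instead $\dist(x_n,Z_n)\to\infty$, the limit has no zero, because a nondegenerate zero would persist. Hence $\rho_n(x_n)\to1$. The remaining assertions follow by contradiction.
\end{proof}

From now on $s$ is large enough for Lemma~\ref{cores} to apply.

\subsection{The logarithmic bound}

The current $j=\im(\bar\psi\nabla_A\psi)$ is divergence free, so $j=(\partial_2U,-\partial_1U)$ for a smooth function $U$. In $D_{9R}$ we have $|\nabla U|\le C\rho$ by Lemma~\ref{cores}. Away from $Z$, the field $\rho^{-2}j+A$ is the gradient of the phase of $\psi$. Taking its curl in the sense of distributions gives
\begin{equation}\label{eqU}
\dv(\rho^{-2}\nabla U)=B-2\pi\sum_{a\in Z}d_a\delta_a\qquad\text{in }D_{9R}.
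\end{equation}

\begin{lemma}\label{logbound}
For all $p,q\in D_{8R}$ we have $|U(p)-U(q)|\le L(p-q)+C$.
\end{lemma}

\begin{proof}
Let $v$ be Lipschitz and equal to $1$ outside a compact subset of $D_{50R}$, and let $j_v=\im(\bar v\nabla v)$. Then
\[
|\nabla_A(\psi v)|^2=|v|^2|\nabla_A\psi|^2+\rho^2|\nabla v|^2+\tfrac12\nabla\rho^2\cdot\nabla(|v|^2-1)+2j\cdot j_v .
\]
We integrate the third term by parts, using $\frac12\Delta\rho^2=|\nabla_A\psi|^2-m\rho^2(1-\rho^2)$, and obtain
\[
E(\psi v)-E(\psi)=\int\rho^2|\nabla v|^2+\frac m2\rho^4(1-|v|^2)^2+2j\cdot j_v .
\]
Since $\psi$ is a minimizer and $\rho\le1$, it follows that
\begin{equation}\label{split}
0\le\int|\nabla v|^2+\int(1-|v|^2)^2+2\int U\curl j_v .
\end{equation}

As $U$ is Lipschitz, we may assume $t=|p-q|\ge4$. Let $z_0=(p+q)/2$. Let $\chi$ be a cutoff equal to $1$ on $D_t(z_0)$ and supported in $D_{2t}(z_0)\subset D_{40R}$, with $|\nabla\chi|\le C/t$. Let $\vartheta(z)$ be the principal argument of $(z-p)/(z-q)$. We choose
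\[
v(z)=\min(1,|z-p|,|z-q|)\,e^{i\chi(z)\vartheta(z)} .
\]
This function is Lipschitz, since $\vartheta$ jumps only across $[p,q]$, by $2\pi$, and $\chi=1$ there.

We have $|\nabla\vartheta|=t/(|z-p||z-q|)$. Thus $|\nabla v|\le|z-p|^{-1}+2/t$ for $1<|z-p|<t/2$, and likewise near $q$. Outside $D_{t/2}(p)\cup D_{t/2}(q)$ we have $|\nabla v|\le C/t$. The first two terms of \eqref{split} therefore add up to at most $4\pi\ln t+C$.

The function $\curl j_v$ is bounded and vanishes outside $D_1(p)\cup D_1(q)$. Its integrals over these discs are $2\pi$ and $-2\pi$. So the last term of \eqref{split} equals $4\pi(U(p)-U(q))+O(1)$. Hence $U(q)-U(p)\le\ln t+C$, and we may exchange $p$ and $q$.
\end{proof}

The next lemma replaces the operator in \eqref{eqU} by the Laplacian. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{correction}
For $s$ large, $1-\rho\le Cr_s^{-9/8}$ in $D_{6R}$. Moreover, let $4\le t\le\min(s,R')$ and $D_{4R'}(x_0)\subset D_{6R}$, and assume that the zeros in $D_{4R'}(x_0)$ have mutual distances at least $t$. Then \eqref{eqW} has a continuous solution $W$ in $D_{R'}(x_0)$ with
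\[
|W-U|\le C(1+R'/t^2).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{structure}:]
Assertion (b) is contained in Lemma~\ref{correction}. Assertion (c) follows from (a) and Lemmas~\ref{logbound} and~\ref{correction}, with $R'=R\le s^2$ and $t=4c_0s$. It remains to prove the separation in (a).

Let $K\ge8$ be a constant to be fixed, and suppose that two zeros $a_0,a_0'\in D_{4R}$ are at distance $t_0\le s/(10K)$. If $D_{4Kt_0}(a_0)$ contains two zeros $a_1,a_1'$ at distance $t_1<t_0/2$, we pass to this new pair, and we repeat. All the discs considered lie in $D_{5R}$, and the process stops by Lemma~\ref{cores}(ii). We obtain zeros $a,a'$ at distance $t\le s/(10K)$ such that the zeros in $D_{4Kt}(a)$ have mutual distances at least $t/2$. By Lemma~\ref{cores}(ii) again, we can make $t$ as large as we wish in terms of $K$ by increasing $s_0$. Replacing $(\psi,A)$ by $(\bar\psi,-A)$ if necessary, we assume $d_a=1$.

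For $t\ge K$, Lemma~\ref{correction} gives a solution $W$ of \eqref{eqW} in $D_{Kt}(a)$ with $|W-U|\le C$. By Lemma~\ref{logbound} there is $C_1$, independent of $K$, such that
\[
g:=W-W(a)+L(\cdot-a)+C_1\ge0\quad\text{in }D_{Kt}(a).
\]
We have $g(a)=C_1$ and $\Delta g=B-2\pi\sum_{b\ne a}d_b\omega_b$. We use Jensen's formula
\begin{equation}\label{jensen}
\fint_{\partial D_r(x)}g=g(x)+\frac1{2\pi}\int_{D_r(x)}\ln\frac r{|y-x|}\,\Delta g(dy),
\end{equation}
to which $B$ contributes at most $1$ in absolute value when $r\le s$.

There are at most $CK^2$ zeros in $D_{2Kt}(a)$, and the measures $\omega_b$ with $b\ne a$ are supported outside $D_{t/4}(a)$. So \eqref{jensen} with $x=a$ gives $\int_{D_{Kt}(a)}g\le C_Kt^2$. If $D_{Kt/2}(a)$ contained a negative zero $b$, then \eqref{jensen} with $x=b$ would give
\[
\fint_{\partial D_r(b)}g\ge\ln r-1\qquad\text{for }t/8<r<t/4 .
\]
Since $g\ge0$, this would imply $\ln t\le C_K'$, which is false for $s_0$ large. Hence all zeros in $D_{Kt/2}(a)$ are positive.

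Finally we apply \eqref{jensen} with $x=a$ and $r=Kt/4$. Keeping only the zero $a'$, we find $0\le C_1+1-\ln(K/4)$. This is a contradiction if $K$ is large, and (a) follows with $4c_0=1/(10K)$.
\end{proof}

\section{A comparison principle for minimizers}\label{s_comp}

We return to a minimizer $\psi$ of \eqref{GL}, and show that its zeros are controlled by sub- and supersolutions of an obstacle problem with obstacles $0$ and $1$.

\subsection{Blow-up}

For each $p\in\mM$ and each positive orthonormal frame at $p$, there is a conformal chart $\Phi$ with $\Phi(0)=p$ whose differential at $0$ is that frame. In this chart the metric is $m|dx|^2$, with $m(0)=1$. We obtain these charts from a finite isothermal atlas by similarities, so they are defined on a fixed disc and their derivatives are uniformly bounded.

Given $\ell,\lambda>0$, we regard $\psi$ as a function of $X$ through $\Phi(\ell X)$, and we set
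\begin{equation}\label{defP}
\e=\frac1{\kappa\ell},\qquad\tau=\lambda^{-1/2},\qquad P(X)=\frac{h\ell^2}{\lambda}\,m(\ell X)\,H(\Phi(\ell X)).
\end{equation}
In the variable $X$, the magnetic field is $\lambda P$ and the core size is $\e$. Throughout this section we assume
\begin{equation}\label{window}
\begin{gathered}
\lambda\ge\lambda_0,\qquad|\ln(1/\e)-\lambda|\le\ln\lambda,\qquad3\le R\le\lambda,\\
\ell R\le1/\lambda_0,\qquad|P|\le\lambda\ \text{ in }D_{50R},
\end{gathered}
\end{equation}
where $\lambda_0$ is a large constant depending only on $\mM$.

In the variable $X/\e$ we have $|\nabla m|\le\e$ and $|B|\le(\e\lambda)^2$. So Proposition~\ref{structure} applies, with $s=1/(\e\lambda)$ and radius $R/\e\le s^2$. Write $L_\e=L(\cdot/\e)$, and let $\omega_a$ now be the uniform probability measure on $\partial D_\e(a)$. The zeros in $D_{4R}$ are nondegenerate, and there is a continuous $W$ on $D_R$ with
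\begin{equation}\label{W}
\Delta W=\lambda P-2\pi\sum_ad_a\omega_a,\qquad|W(X)-W(Y)|\le L_\e(X-Y)+C .
\end{equation}
Since $s\ge e^\lambda/\lambda^2$, we also have
\begin{equation}\label{modulus}
|\psi(X)|\ge1-e^{-\lambda}\qquad\text{if }X\in D_R\text{ and }\dist(X,Z)\ge1/\lambda .
\end{equation}

\begin{lemma}\label{onevortex}
Let $a\in D_{R-1}$ be a zero. Suppose that $|P|\le M$ in $D_1(a)$, where $1\le M\le\lambda$, and let $r=c_0(M\lambda)^{-1/2}$. Then $D_{4r}(a)$ contains no other zero, and
\[
|W-W(a)+d_aL_\e(\cdot-a)|\le C\quad\text{in }\overline D_r(a),
\]
with $C$ universal.
\end{lemma}

\begin{proof}
The first claim is Proposition~\ref{structure}(a), centered at $a$, with both parameters equal to $(M\lambda)^{-1/2}/\e$. By \eqref{W}, the function $g=d_a(W-W(a))+L_\e(\cdot-a)+C$ is nonnegative. Also $g(a)=C$, and $|\Delta g|\le M\lambda\le r^{-2}$ in $D_{2r}(a)$. Harnack's inequality bounds $g$ in $\overline D_r(a)$.
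\end{proof}

\subsection{Sub- and supersolutions}

\begin{prop}\label{comparison}
Assume \eqref{window}. Let $\Omega\subset D_{R-2}$ be open and let $\phi\in C(\overline\Omega)$.
\begin{enumerate}[(a)]
\item Suppose that $\Delta\phi\ge P$ and $\phi\le1-\tau$ in $\Omega$, and that $\phi\le0$ on $\partial\Omega$. Then $\phi(a)\le C\tau^2$ at every positive zero $a\in\Omega$.
\item For each $M\ge1$ there is $K=K(M)$ with the following property. Suppose that $\lambda\ge K^2$ and that $|P|\le M$ within distance $2$ of $\Omega$. Suppose that $\Delta\phi\le P$ and $\phi\ge0$ in $\Omega$, and that $\phi\ge1+\tau$ on $\partial\Omega$. Then every disc $D_{2K\tau}(X_0)\subset\Omega$ on which $\phi=0$ and $P\ge1/2$ contains a positive zero.
\end{enumerate}
\end{prop}

The corresponding statements for negative zeros follow from the symmetry $(\psi,\bA)\mapsto(\bar\psi,-\bA)$. In the proof, and again in Section~\ref{s_deg}, we use the potential of a uniformly charged disc,
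\[
G_r(X)=\begin{cases}\frac12(|X|^2/r^2-1)&\text{for }|X|\le r,\\ \ln(|X|/r)&\text{for }|X|\ge r.\end{cases}
\]
It satisfies $\Delta G_r=2r^{-2}\one_{D_r}$ and $|\nabla G_r|\le1/r$.

\begin{proof}[Proof of Proposition~\ref{comparison}:]
(a) By \eqref{W}, the function $g=W-W(a)+L_\e(\cdot-a)+C$ satisfies
\[
g\ge0,\qquad g(a)=C,\qquad\Delta g=\lambda P-2\pi\sum_{b\ne a}d_b\omega_b .
\]
Let $b\in D_{R-1}$ be a negative zero, and apply Lemma~\ref{onevortex} with $M=\lambda$ and $r=c_0/\lambda$. Since $|a-b|\ge4r$, the function $L_\e(\cdot-a)$ varies by at most $1$ on $\overline D_r(b)$. Hence on $\partial D_r(b)$,
\[
g\ge g(b)+\ln(r/\e)-C\ge\lambda-2\ln\lambda-C\ge(1-\tau)\lambda .
\]
Remove all these closed discs from $\Omega$. In the remaining open set, which contains $a$, the function $g-\lambda\phi$ is superharmonic, and it is nonnegative on the boundary. Therefore $\lambda\phi(a)\le g(a)=C$.

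(b) Let $K\ge\max(3,\sqrt M)$ and $r'=K\tau\le1$. Suppose that $D_{2r'}(X_0)$ contains no positive zero, and put
\[
g=W-W(X_0)-G_{r'}(\cdot-X_0).
\]
Since $L_\e\le\ln(r'/\e)+G_{r'}+\frac12$, the bound in \eqref{W} gives
\[
g\le\ln(r'/\e)+C\le(1+\tau)\lambda\quad\text{in }D_R .
\]
Let $r=c_0(M\lambda)^{-1/2}\le r'/2$, and let $a$ be a positive zero such that $\overline D_r(a)$ meets $\overline\Omega$. By Lemma~\ref{onevortex}, on $\partial D_r(a)$ we have
\[
g\le g(a)-\ln(r/\e)+C\le\ln(r'/r)+C=:\Gamma .
\]
Let $\Omega'$ be $\Omega$ with all these closed discs removed. It contains $D_{3r'/2}(X_0)$, and
\[
\Delta g\ge\lambda P-2\lambda K^{-2}\one_{D_{r'}(X_0)}\quad\text{in }\Omega' .
\]
In $D_{3r'/2}(X_0)$ the right-hand side is at least $\lambda/4$, and $\phi=0$. Outside $\overline D_{r'}(X_0)$ it is at least $\lambda\Delta\phi$. So $g-\lambda\phi$ is subharmonic in $\Omega'$. It is at most $\Gamma$ on $\partial\Omega'$, and thus $g\le\Gamma$ on $\partial D_{r'}(X_0)$.

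On the other hand, $g(X_0)=1/2$ and $\Delta g\ge\lambda/4$ in $D_{r'}(X_0)$, so the mean of $g$ on that circle is at least $K^2/16$. Hence $K^2/16\le\ln(K\sqrt M/c_0)+C$, which fails for $K$ large in terms of $M$.
\end{proof}

\section{The vortex-free strip}\label{s_strip}

In this section we assume \eqref{nondeg}. At scale $w_\beta(p)$ around $p\in\Sigma$, the field $P$ is close to $\frac32y$, where $X=(x,y)$. The corresponding one-dimensional obstacle problem has the $C^{1,1}$ solution
\[
u_0(y)=\begin{cases}1&\text{for }y\le-1,\\ \frac14(1-y)^2(2+y)&\text{for }|y|\le1,\\0&\text{for }y\ge1.\end{cases}
\]
It satisfies $u_0(-y)=1-u_0(y)$, $|u_0'|\le\frac34$, and $u_0''=\frac32y$ in $(-1,1)$. We bend this profile to obtain barriers on bounded domains.

\begin{lemma}\label{barrier}
Let $t\ge2$, $\gamma=1/(t+6)$ and $0<\eta\le1$. Set $\theta(x)=\eta\cosh(\gamma x)$ and
\[
\Omega_\eta=\{\theta(x)-1<y<t+5\},\qquad\phi_\eta=u_0(y-\theta(x))+\tfrac1{16}(y-t-1)_+^2 .
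\]
Then $\phi_\eta\ge0$ in $\Omega_\eta$, $\phi_\eta\ge1$ on $\partial\Omega_\eta$, and
\[
|\Delta\phi_\eta|\le4,\qquad\Delta\phi_\eta\le\tfrac32y-\tfrac12\theta\quad\text{in }\Omega_\eta .
\]
\end{lemma}

\begin{proof}
The first two claims are clear. In $\Omega_\eta$ we have $\theta<t+6$, so $|\theta'|\le\gamma\theta\le1$ and $\theta''=\gamma^2\theta$. Where $|y-\theta|<1$,
\[
\Delta[u_0(y-\theta)]=\tfrac32(y-\theta)(1+\theta'^2)-u_0'\theta''
\le\tfrac32y-\tfrac32\theta+\big(\tfrac32\gamma+\tfrac34\gamma^2\big)\theta\le\tfrac32y-\theta .
\]
The second term of $\phi_\eta$ adds $\frac18$ to this only when $y>t+1$, and then $\theta>t$. Where $y-\theta>1$, we have $0\le\Delta\phi_\eta\le\frac18\le\frac32y-\frac12\theta$. The same formulas give $|\Delta\phi_\eta|\le4$.
\end{proof}

Let $\Omega^*_\eta$ be the reflection of $\Omega_\eta$ in the $x$-axis, and let $\phi_\eta^*(x,y)=1-\phi_\eta(x,-y)$. Then $\phi^*_\eta\le1$ and $\Delta\phi_\eta^*\ge\frac32y+\frac12\theta$ in $\Omega_\eta^*$, and $\phi_\eta^*\le0$ on $\partial\Omega_\eta^*$. Moreover,
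\begin{equation}\label{phistar}
\phi_\eta^*=u_0(y+\theta(x))\quad\text{for }y\ge-t-1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}:]
We have $\lambda\ge\frac13\ln C_0$ and $\beta\le1/C_0$. The constant $C_0$ is chosen last, so $\sigma$ is as small as we wish.

\textit{Step 1: Points far from $\Sigma$.} We prove (ii) when $|H(q)|\ge T\beta^{1/3}$, for a large constant $T$. By symmetry we assume $H(q)>0$. Put
\[
b=hH(q),\qquad\lambda'=\ln(\kappa b^{-1/2}),\qquad\ell_*=(\lambda/b)^{1/2}=(\beta/H(q))^{1/2}.
\]
Then $b\ge h^{2/3}$, so $\lambda'\le\lambda$. Also $\ell_*\le T^{-3/2}H(q)$. We fix $T$ so large that $7\ell_*\le1/\lambda_0$ and that, in a chart centered at $q$,
\begin{equation}\label{far}
\tfrac12\le mH/H(q)\le2\quad\text{in }D_{350\ell_*}.
\end{equation}

Suppose first that $\lambda'\ge\max(\lambda_0,4K(2)^2)$, which is the case if $b\le\kappa^2/C$. We blow up at $q$, with $\lambda'$ in place of $\lambda$, $\ell=(\lambda'/b)^{1/2}\le\ell_*$ and $R=7$. Then $P=mH/H(q)$ and $\ln(1/\e)=\lambda'+\frac12\ln\lambda'$, so \eqref{window} holds. Proposition~\ref{comparison}(b) applies with $M=2$ and
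\begin{equation}\label{paraboloid}
\Omega=D_5,\qquad\phi=\tfrac18(|X|-1)_+^2 .
\end{equation}
It gives a positive zero within distance $Cb^{-1/2}$ of $q$.

Otherwise $\kappa\le Cb^{1/2}$. Suppose that $|\psi|>1/2$ in the disc $D_r$ of the chart, where $r=nb^{-1/2}$ and $1\le n\le\lambda^{1/2}$. Let $\chi$ be a cutoff in $D_r$, equal to $1$ on $D_{r/2}$, with $|\nabla\chi|\le C/r$. Testing the Euler-Lagrange equation with $\chi^2\bar\psi$ gives $\int\chi^2|\nabla_{h\bA}\psi|^2\le C(1+\kappa^2r^2)$. Since $\psi$ has no zero in $D_r$, the current $j=\im(\bar\psi\nabla_{h\bA}\psi)$ satisfies $\curl(|\psi|^{-2}j)=-hmH$ there. With \eqref{far} we get
\[
n^2=br^2\le C\int\chi^2hmH\le C\int\chi|\nabla\chi||\nabla_{h\bA}\psi|\le C(1+\kappa r)\le Cn .
\]
As $\lambda$ is large, we may take for $n$ a constant violating this inequality. Thus $\dist(q,\mN)\le Cb^{-1/2}$.

By \eqref{nondeg} we can now fix $t\ge2$ such that $\{|H|<T\beta^{1/3}\}\subset S_\beta(t)$ for all small $\beta$.

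\textit{Step 2: Barriers near $\Sigma$.} Let $p\in\Sigma$. We blow up at $p$ with $\ell=w_\beta(p)$, the second axis pointing along $\nu(p)$. Since $\ell^3|\nabla H(p)|=\frac32\beta$, we have
\begin{equation}\label{Pnear}
|P-\tfrac32y|\le C\beta^{1/3}|X|^2,\qquad\ln(1/\e)=\lambda+\tfrac13\ln\lambda+O(1).
\end{equation}
For $|y|\le t$, the point $\exp_p(yw_\beta(p)\nu(p))$ has coordinates $(0,y)+O(\beta^{1/3})$.

For $\sigma\le\eta\le1$, the sets $\Omega_\eta$ and $\Omega_\eta^*$ lie in $D_{R-2}$ with $R=C\ln(1/\sigma)$. We have $R\le C\ln\lambda$, and $\beta^{1/3}R^2\le C\sigma\ln^2\sigma$ is small. Hence \eqref{window} holds, and $|P-\frac32y|\le1$ in $D_R$. In particular $|P|\le M$ within distance $2$ of $\Omega_\eta\cup\Omega_\eta^*$, with $M$ depending only on $t$.

In $\Omega_\eta\cup\Omega^*_\eta$ we have $|X|^2\le C\cosh(\gamma x)$. So if $\eta=C_2\sigma$ with $C_2$ large, then
\begin{equation}\label{absorb}
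|P-\tfrac32y|+4\tau\le\tfrac12\theta\quad\text{in }\Omega_\eta\cup\Omega_\eta^* .
\end{equation}
By Lemma~\ref{barrier}, $(1-\tau)\phi_\eta^*$ satisfies the hypotheses of Proposition~\ref{comparison}(a) in $\Omega_\eta^*$, and $(1+\tau)\phi_\eta$ satisfies those of Proposition~\ref{comparison}(b) in $\Omega_\eta$. Note that $\theta(x)\le2\eta$ for $|x|\le1$.

\textit{Step 3: The inner bound.} Let $(x,y)$ be a positive zero with $|x|\le1$ and $|y|\le t+1$. If $y<1-\theta(x)$, it lies in $\Omega^*_\eta$, and Proposition~\ref{comparison}(a) and \eqref{phistar} give $u_0(y+\theta(x))\le C\tau^2$. This forces $y+\theta(x)\ge1-C\tau$. In either case $y\ge1-C\sigma$. By symmetry, negative zeros in the same rectangle satisfy $y\le-1+C\sigma$.

Thus $\{|x|\le1,\ |y|<1-C\sigma\}$ contains no zero. Since $p$ is arbitrary, $\sigma\ge1/\lambda$ and $e^{-\lambda}=h^{1/3}/\kappa$, assertion (i) follows from \eqref{modulus}. We have also determined the degrees in (iii), and the separation in (iii) follows from Lemma~\ref{onevortex}.

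\textit{Step 4: The outer bound.} Let $q=\exp_p(y_0w_\beta(p)\nu(p))$ with $1+C\sigma\le y_0\le t$, and let $X_0$ be its coordinates. Let $K=K(M)$. If $C$ is large, then
\[
D_{2K\tau}(X_0)\subset\{|x|\le1,\ 1+2\eta\le y\le t+1\}.
\]
In this rectangle $\phi_\eta=0$ and $P\ge1/2$. By Proposition~\ref{comparison}(b) there is a positive zero whose distance to $q$ in $\mM$ is at most
\[
C\tau\beta^{1/3}=C(h\beta^{1/3})^{-1/2}\le C(hH(q))^{-1/2}.
\]
Negative values of $y_0$ are symmetric. Together with Step 1, this proves (ii).

The upper bound in \eqref{hausdorff} follows from (i) and (ii), since $|H|\ge\beta^{1/3}/C$ outside $S_\beta(1)$. For the lower bound, take a zero $a$ within $C\tau$ of $(0,3/2)$, and let $r=c_0M^{-1/2}\tau$. By Lemma~\ref{onevortex} and \eqref{modulus}, the annulus $\{r<|X-a|<3r\}$ does not meet $\mN$, and it lies outside $S_\beta(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{meanfield}:]
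The solution $V_\beta$ of \eqref{obstacle} is in $W^{2,q}$ for all $q<\infty$. It satisfies $\Delta V_\beta\ge H$ in $\{V_\beta>-\beta/2\}$ and $\Delta V_\beta\le H$ in $\{V_\beta<\beta/2\}$; see \cite[Section~2.2]{CL}. We blow up as in \eqref{defP}, with $1/\beta$ in place of $h/\lambda$. Then $u=\frac12+V_\beta/\beta$ satisfies \eqref{entire} in the chart, with $P$ in place of $H_k$.

If $\phi\ge0$ and $\Delta\phi\le P$ in a bounded open set $\Omega$, and $\phi\ge1$ on $\partial\Omega$, then $u\le\phi$ in $\Omega$. Indeed $u-\phi$ is subharmonic in $\{u>\phi\}$ and vanishes on the boundary of that set. The symmetric statement holds for subsolutions.

The barrier \eqref{paraboloid}, at scale $\ell_*=(\beta/|H(q)|)^{1/2}$, shows that $q\notin SC_\beta$ if $|H(q)|\ge T\beta^{1/3}$. So $SC_\beta\subset S_\beta(t)$. Near $p\in\Sigma$, inequality \eqref{absorb} holds with $\tau=0$ and $\eta=C_2\beta^{1/3}$. Hence $u\le\phi_\eta$ in $\Omega_\eta$ and $u\ge\phi_\eta^*$ in $\Omega^*_\eta$. For $|x|\le1$, this gives $0<u<1$ when $|y|<1-2\eta$, and $u\in\{0,1\}$ when $1+2\eta\le|y|\le t+1$.
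\end{proof}

\begin{remark}\label{rem_opt}
The error in Theorem~\ref{meanfield} is attained. Let $\mM$ be a surface of revolution with metric $dy^2+f(y)^2d\vartheta^2$, and let $H=H(y)$ satisfy $fH=c_1y+c_2y^2+O(y^3)$ with $c_1c_2\ne0$. By uniqueness, $V_\beta$ depends only on $y$. Let $\{-w_-<y<w_+\}$ be the component of $SC_\beta$ containing $\{y=0\}$. There $(fV_\beta')'=fH$, and $V_\beta'$ vanishes at both ends, so $\int_{-w_-}^{w_+}fH\,dy=0$. Since $w_\pm\sim w_\beta$, this gives $w_+-w_-\sim-\frac{2c_2}{3c_1}w_\beta^2$.
\end{remark}

\section{Degenerate zeros}\label{s_deg}

At a degenerate zero there is in general no explicit profile. We argue by compactness instead, and identify the limit through a uniqueness property of \eqref{entire}.

\subsection{The limiting problem}

All functions in this subsection belong to $W^{2,q}_{\rm loc}(\R^2)$ for every $q<\infty$. A solution $u$ of \eqref{entire} is $C^1$, and $\Delta u=0$ a.e.\ on $\Lambda^\pm$. Hence
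\[
\Delta u=H_k-\mu^++\mu^-,\qquad\mu^\pm=|H_k|\one_{\Lambda^\pm}.
\]
The problem is invariant under $(u,H_k)\mapsto(1-u,-H_k)$.

\begin{lemma}\label{limit}
Let $u$ solve \eqref{entire}.
\begin{enumerate}[(a)]
\item If $v\ge0$ and $\Delta v\le H_k$ in $\{v<1\}$, then $u\le v$. In particular $u$ is unique.
\item The set $\Lambda^+\cup\Lambda^-$ is nonempty, and $\Lambda^\pm=\supp\mu^\pm$.
\item We have $u(0)=0$ if and only if there is $v\ge0$, positively homogeneous of degree $k+2$, with $\Delta v\le H_k$ in $\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $\Delta u=H_k$ cannot hold in all of $\R^2$, since a bounded function with polynomial Laplacian is a polynomial, hence constant. This gives the first part of (b).

(a) In $\{u>v\}$ we have $u>0$ and $v<1$, so $\Delta u\ge H_k\ge\Delta v$. Thus $(u-v)_+$ is bounded and subharmonic in $\R^2$, and so it is constant. If the constant were positive, we would have $\Delta u=\Delta v=H_k$ everywhere.

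(b) For $0<t\le1$, part (a) applies to $u_t(X)=t^{-k-2}u(tX)$, so $u\le u_t$. Differentiating at $t=1$ gives
\begin{equation}\label{euler}
g:=(k+2)u-X\cdot\nabla u\ge0 .
\end{equation}
Suppose that $X_0\in\Lambda^+\setminus\supp\mu^+$. Let $O$ be the component of $\R^2\setminus\supp(\mu^++\mu^-)$ containing $X_0$. In $O$ we have $\Delta u=H_k$, so $g$ is harmonic there, by homogeneity of $H_k$. Since $u$ and $\nabla u$ vanish at $X_0$, so does $g$, and therefore $g\equiv0$ in $O$.

As $H_k\not\equiv0$, there is $X_1\in O$ near $X_0$ with $0<u(X_1)<1$. Follow the ray $tX_1$ for $t\ge1$. As long as $0<u<1$, it stays in $O$ and $u(tX_1)=t^{k+2}u(X_1)$. So $u$ reaches its maximum value $1$ with nonzero derivative, which is impossible. Hence $\Lambda^+=\supp\mu^+$. The case of $\Lambda^-$ is symmetric.

(c) If $v$ exists, then $u(0)\le v(0)=0$ by (a). Conversely, let $u(0)=0$. Since $u\ge0$ and $|\Delta u|\le C|X|^k$, Harnack's inequality gives $u\le C|X|^{k+2}$. So the functions $u_t$ are locally bounded in $W^{2,q}$, and by \eqref{euler} they increase as $t\downarrow0$. Their limit $v$ is nonnegative and homogeneous of degree $k+2$. It satisfies $\Delta v\le H_k$ because $u<1$ near $0$.
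\end{proof}

\begin{proof}[Proof of Theorem~\ref{degenerate}:]
We have $\lambda\to\infty$ and $\ell\to0$. We may replace $\exp_p$ by a conformal chart $\Phi$, since the two agree to first order at $0$. With the notation \eqref{defP},
\[
\ln(1/\e)=\lambda+\tfrac1{k+2}\ln\lambda,\qquad|P|\le C|X|^k,\qquad P\to H_k\ \text{ locally uniformly}.
\]
So \eqref{window} eventually holds with $R=\min(\ln\lambda,\ell^{-1/2})$, which tends to infinity. We normalize $W$ by $\inf_{D_R}W=0$. By \eqref{W},
\begin{equation}\label{range}
0\le W\le\lambda+O(\ln\lambda)\quad\text{in }D_R .
\end{equation}

For each zero $a\in D_{R-1}$, let $r_a$ be the radius given by Lemma~\ref{onevortex} with $M=C(1+|a|)^k$. The discs $D_{r_a}(a)$ are disjoint, and $\ln(r_a/\e)=\lambda+O(\ln\lambda)$. We spread each vortex over its disc by setting
\[
u_\kappa=\frac1\lambda\Big(W+\sum_ad_a\big[L_\e(\cdot-a)-\ln(r_a/\e)-G_{r_a}(\cdot-a)\big]\Big).
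\]
Each bracket vanishes outside $D_{r_a}(a)$. In $D_{R-2}$,
\[
\Delta u_\kappa=P-\mu_\kappa^++\mu_\kappa^-,\qquad\mu_\kappa^\pm=\sum_{d_a=\pm1}\frac2{\lambda r_a^2}\one_{D_{r_a}(a)},
\]
and the functions $\mu_\kappa^\pm$ are locally bounded, uniformly in $\kappa$.

By Lemma~\ref{onevortex},
\[
\lambda u_\kappa=W(a)-d_a\lambda+O(\ln\lambda)\quad\text{in }\overline D_{r_a}(a),
\]
while $\lambda u_\kappa=W$ on $\partial D_{r_a}(a)$. Together with \eqref{range}, this shows that $-o(1)\le u_\kappa\le1+o(1)$ everywhere. It also shows that $u_\kappa=o(1)$ at positive zeros and $u_\kappa=1+o(1)$ at negative zeros.

Along a subsequence, $u_\kappa$ converges to some $u$, weakly in $W^{2,q}_{\rm loc}$ and locally uniformly, and $\mu^\pm_\kappa$ converge weakly. Accumulation points of positive zeros lie in $\{u=0\}$, and those of negative zeros lie in $\{u=1\}$. The limits of $\mu_\kappa^\pm$ are therefore supported in these sets. Hence $u$ solves \eqref{entire}, and the limits are $\mu^\pm$. This proves existence. By Lemma~\ref{limit}(a) the solution is unique, so the whole family converges.

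Each disc carries the mass $2\pi/\lambda$ and its radius tends to zero, so $\frac{2\pi}\lambda\sum_{a\in Z^\pm}\delta_a\rightharpoonup\mu^\pm$. By Lemma~\ref{limit}(b), every point of $\Lambda^\pm$ is then a limit of points of $Z^\pm$. The last assertion follows from \eqref{modulus}.
\end{proof}

\subsection{The critical angle}

\begin{proof}[Proof of Proposition~\ref{saddle}:]
By Theorem~\ref{degenerate}, $\dist(p,\mN)/\ell$ tends to $\dist(0,\Lambda^+\cup\Lambda^-)$, which is finite. We must decide when $u(0)\in\{0,1\}$.

The criterion of Lemma~\ref{limit}(c) is unchanged if $H_2$ is multiplied by a positive constant. So we may take $H_2=y^2-\gamma x^2$ with $\gamma>0$. The two sectors where $H_2<0$ have an opening $\alpha_-\in(0,\pi)$ given by $\cos\alpha_-=(1-\gamma)/(1+\gamma)$. Let $\delta=3-2\sqrt2$. We claim that
\begin{equation}\label{claim}
u(0)=0\iff\gamma\le\delta^2 .
\end{equation}
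The condition $\gamma\le\delta^2$ is equivalent to $\cos\alpha_-\ge2\sqrt2/3$, that is, to $\alpha_-\le\arcsin(1/3)$. By symmetry, \eqref{claim} also shows that $u(0)=1$ if and only if $\pi-\alpha_-\le\arcsin(1/3)$. Since $\alpha=\min(\alpha_-,\pi-\alpha_-)$, the first assertion follows from \eqref{claim}.

Suppose that $u(0)=0$, and write the function $v$ of Lemma~\ref{limit}(c) as $r^4f(\vartheta)$ in polar coordinates. Then $f\ge0$ and $f''+16f\le\sin^2\vartheta-\gamma\cos^2\vartheta$. We multiply by $\cos4\vartheta$ and integrate over $(-\pi/8,\pi/8)$:
\[
0\le4f(\tfrac\pi8)+4f(-\tfrac\pi8)\le\frac{1-\gamma}4-\frac{\sqrt2\,(1+\gamma)}6 .
\]
This gives $\cos\alpha_-\ge2\sqrt2/3$.

Conversely, suppose that $\gamma\le\delta^2$, and let
\[
v=\frac{(\delta x^2-y^2)_+^2}{12-4\delta}.
\]
Since $\delta^2=6\delta-1$, we have $1-3\delta=\delta(3-\delta)$. So in the cone $\{y^2<\delta x^2\}$,
\[
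\Delta v=y^2-\frac{\delta(1-3\delta)}{3-\delta}x^2=y^2-\delta^2x^2\le H_2 .
\]
Outside the cone, $\Delta v=0\le H_2$. By Lemma~\ref{limit}(c), $u(0)=0$. This proves \eqref{claim}.

Finally let $\sin\alpha<1/3$. Up to symmetry $\gamma<\delta^2$, and the same $v$ satisfies $\Delta v\le H_2-c|X|^2$ for some $c>0$. In an unscaled conformal chart at $p$ we have $mH=H_2+O(|X|^3)$. So for a small fixed $r$, the function
\[
\bar v=v+\tfrac18cr^2(|X|-r)_+^2
\]
satisfies $\Delta\bar v\le mH$ in $D_{2r}$, and $\bar v\ge cr^4/8$ on $\partial D_{2r}$. For $\beta\le cr^4/8$, the comparison used in the proof of Theorem~\ref{meanfield} gives $V_\beta+\beta/2\le\bar v$. Hence $V_\beta(p)=-\beta/2$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{correction}}\label{app}

We use the notation of Section~\ref{s_stream}, and set
\[
\zeta=1-\rho,\qquad F=(\rho^{-2}-1)\nabla U,\qquad f(r)=r^{-1}(1+r)^{-3/2}.
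\]

\begin{proof}[Proof of Lemma~\ref{correction}:]
\textit{Step 1.} We show that, for $x\in D_{6R}\setminus Z$ and $0<r\le r_s(x)$,
\begin{equation}\label{away}
\zeta(x)\le Cr^{-9/8},\qquad\Big(\fint_{D_{r/8}(x)}|F|^4\Big)^{1/4}\le Cf(r).
\end{equation}
The first inequality is the first assertion of the lemma.

By Meyers' estimate \cite{Me}, there is a universal $\eta\in(0,1/2)$ such that, whenever $1\le a\le(1-\eta)^{-2}$ and $\dv(a\nabla v)=g$ in $D_2$,
\[
\|\nabla v\|_{L^{12}(D_1)}\le C\big(\osc_{D_2}v+\|g\|_\infty\big).
\]
If $r\le2T_\eta+8$, then \eqref{away} follows from $\zeta\le1$ and $|F|\le C/\rho\le C/r_1$. So assume $r>2T_\eta+8$. In $D_{r/2}(x)$ we then have $\rho\ge1-\eta$ by Lemma~\ref{cores}, $\osc U\le C\ln r$ by Lemma~\ref{logbound}, and $r^2|B|\le1$. Meyers' estimate, applied to \eqref{eqU}, gives
\begin{equation}\label{L12}
\Big(\fint_{D_{r/4}(x)}|\nabla U|^{12}\Big)^{1/12}\le\frac{C\ln r}r .
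\end{equation}

The equation for the modulus is $-\Delta\zeta+m\rho(1+\rho)\zeta=\rho^{-3}|\nabla U|^2$. Hence $\frac38\zeta\le\Delta\zeta+8|\nabla U|^2$ in $D_{r/2}(x)$. Let $\chi$ be a standard cutoff in $D_{r/4}(x)$, equal to $1$ on $D_{r/8}(x)$. We multiply by $\chi^{12}\zeta^5$ and use $\zeta^5\Delta\zeta\le\frac16\Delta(\zeta^6)$ and $|\Delta(\chi^{12})|\le C\chi^{10}r^{-2}$. This gives
\[
\int(\chi^2\zeta)^6\le C\int_{D_{r/4}(x)}(\chi^2\zeta)^5\big(|\nabla U|^2+r^{-2}\big).
\]
By H\"older's inequality and \eqref{L12},
\begin{equation}\label{L6}
\Big(\fint_{D_{r/8}(x)}\zeta^6\Big)^{1/6}\le\frac{C\ln^2r}{r^2}.
\end{equation}
Since $|F|\le C\zeta|\nabla U|$, the $L^4$ average in \eqref{away} is at most $Cr^{-3}\ln^3r\le Cf(r)$. Finally $|\nabla\zeta|\le C$, so $\zeta\ge\zeta(x)/2$ on a disc of radius $\zeta(x)/C$ about $x$. Then \eqref{L6} gives $\zeta(x)^8\le Cr^{-10}\ln^{12}r\le Cr^{-9}$.

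\textit{Step 2.} We take $x_0$ as the origin, and all sums are over the zeros in $D_{4R'}$. Define
\[
Q(z)=\frac1{2\pi}\int_{D_{2R'}}\frac{z-y}{|z-y|^2}\cdot F(y)\,dy,
\]
so that $\Delta Q=\dv F$ in $D_{2R'}$. We claim that
\begin{equation}\label{Q}
|Q(z)|\le C(1+R'/t^2)\qquad\text{if }z\in D_{2R'}\text{ and }\dist(z,Z)\ge1 .
\end{equation}

By Besicovitch's theorem, we can cover $D_{2R'}\setminus Z$ with bounded overlap by discs $D=D_{r_t(x)/8}(x)$ centered in that set. On each of them $r_t$ is comparable to $r_t(x)$. Moreover, for any disc $D$,
\[
\Big(\fint_D|z-y|^{-4/3}dy\Big)^{3/4}\le C\fint_D|z-y|^{-1}dy .
\]
So H\"older's inequality and \eqref{away} give
\[
|Q(z)|\le C\int_{D_{3R'}}\frac{f(r_t(y))}{|z-y|}\,dy\le CR'f(t)+C\sum_a\int_{\R^2}\frac{f(|y-a|)}{|z-y|}\,dy .
\]
Each of the last integrals is at most $C/|z-a|$. To see this, use the integrability of $f(|\cdot|)$ where $|y-z|\ge|z-a|/2$, and the bound $f(|y-a|)\le C|z-a|^{-2}$ elsewhere. Since the zeros are $t$-separated and $\dist(z,Z)\ge1$, we have $\sum_a|z-a|^{-1}\le1+CR'/t^2$. This proves \eqref{Q}.

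\textit{Step 3.} Set
\[
W=U+Q+\sum_ad_a\ln\min(1,|\cdot-a|).
\]
We have $\Delta(U+Q)=\dv(\rho^{-2}\nabla U)$ and $\Delta\ln\min(1,|\cdot-a|)=2\pi(\delta_a-\omega_a)$. By \eqref{eqU}, $W$ solves \eqref{eqW} in $D_{2R'}$, and so it is continuous there. Outside the discs $D_1(a)$, the bound on $W-U$ is \eqref{Q}. If $D_1(a)$ meets $D_{R'}$, then in $D_1(a)$ we have $|\Delta W|\le1$ and $\osc U\le C$, so the maximum principle extends the bound to that disc.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} S.~Alama, L.~Bronsard and B.~Galv\~ao-Sousa, Singular limits for thin film superconductors in strong magnetic fields, arXiv:1209.3696.

\bibitem{A1} K.~Attar, The ground state energy of the two dimensional Ginzburg-Landau functional with variable magnetic field, arXiv:1312.3569.

\bibitem{A2} K.~Attar, Energy and vorticity of the Ginzburg-Landau model with variable magnetic field, arXiv:1411.5479.

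\bibitem{C} A.~Contreras, On the first critical field in Ginzburg-Landau theory for thin shells and manifolds, \emph{Arch. Ration. Mech. Anal.} 200 (2011).

\bibitem{CJ} A.~Contreras and R.~L. Jerrard, Local minimizers with unbounded vorticity for the 2d Ginzburg-Landau functional, arXiv:1911.06914.

\bibitem{CL} A.~Contreras and X.~Lamy, Persistence of superconductivity in thin shells beyond $H_{c1}$, \emph{Commun. Contemp. Math.} 18 (2016), 1550047; arXiv:1411.1078.

\bibitem{CS} A.~Contreras and P.~Sternberg, Gamma-convergence and the emergence of vortices for Ginzburg-Landau on thin shells and manifolds, \emph{Calc. Var. Partial Differential Equations} 38 (2010).

\bibitem{HK1} B.~Helffer and A.~Kachmar, The Ginzburg-Landau functional with vanishing magnetic field, arXiv:1407.0783.

\bibitem{HK2} B.~Helffer and A.~Kachmar, From constant to non-degenerately vanishing magnetic fields in superconductivity, arXiv:1503.08529.

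\bibitem{HK3} B.~Helffer and A.~Kachmar, Decay of superconductivity away from the magnetic zero set, arXiv:1604.02402.

\bibitem{KLV} J.~R. King, A.~A. Lacey and J.~L. V\'azquez, Persistence of corners in free boundaries in Hele-Shaw flow, \emph{European J. Appl. Math.} 6 (1995).

\bibitem{LM} L.~Lassoued and P.~Mironescu, Ginzburg-Landau type energy with discontinuous constraint, \emph{J. Anal. Math.} 77 (1999).

\bibitem{Me} N.~G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).

\bibitem{Mi} P.~Mironescu, Les minimiseurs locaux pour l'\'equation de Ginzburg-Landau sont \`a sym\'etrie radiale, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 323 (1996).

\bibitem{Mo} R.~Montgomery, Hearing the zero locus of a magnetic field, \emph{Comm. Math. Phys.} 168 (1995).

\bibitem{PK} X.-B. Pan and K.-H. Kwek, Schr\"odinger operators with non-degenerately vanishing magnetic fields in bounded domains, \emph{Trans. Amer. Math. Soc.} 354 (2002).

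\bibitem{RS} S.~Rota Nodari and S.~Serfaty, Renormalized energy equidistribution and local charge balance in 2D Coulomb systems, \emph{Int. Math. Res. Not.} (2015).

\bibitem{Sa} E.~Sandier, Locally minimising solutions of $-\Delta u=u(1-|u|^2)$ in $\R^2$, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 128 (1998).

\bibitem{SS1} E.~Sandier and S.~Serfaty, A rigorous derivation of a free-boundary problem arising in superconductivity, \emph{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000).

\bibitem{SS2} E.~Sandier and S.~Serfaty, From the Ginzburg-Landau model to vortex lattice problems, \emph{Comm. Math. Phys.} 313 (2012).

\bibitem{Sh} I.~Shafrir, Remarks on solutions of $-\Delta u=(1-|u|^2)u$ in $\R^2$, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 318 (1994).

\end{thebibliography}

\end{document}
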